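\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{example}[theorem]{\it Example}
\newtheorem{remark}[theorem]{\it Remark}
\newenvironment{proof}{{\noindent\it Proof.\ }}{$\bullet$\par\vspace{4mm}}

\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\BFX}{\mathbf{X}}
\newcommand{\BFZ}{\mathbf{0}}
\newcommand{\BFone}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
ON THE ANNIHILATOR OF AN $n$--DIMENSIONAL SEQUENCE

\vspace{2mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $s$ be an $n$--dimensional sequence over a commutative ring, annihilated
by $f_1(X_1),\ldots,f_n(X_n)$, and let $f=f_1\cdots f_n$. The main theorem of
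Norton (1995) identifies $\Ann(s)$ with the ideal quotient
$(\sum_{i=1}^n(f_i):\beta_0(f,s)/(X_1\cdots X_n))$, where $\beta_0(f,s)$ is
the border polynomial. We give a short proof from the definitions, using one
congruence and one comparison of degrees.

The original proof divides by $f$, and with no hypothesis on $f$ the formula
is false over $\Z/4\Z$. Our proof uses no division and gives the formula in
every case in which it is true: it holds exactly when $f$ annihilates the
generating function of no non--zero sequence in the module generated by $s$.
This includes monic $f_i$ over any ring and non--zero $f_i$ over any domain.
\end{abstract}

\section{Introduction}

The linear recurrences satisfied by an $n$--dimensional ($n$--D) sequence $s$
form a polynomial ideal $\Ann(s)$. Finding this ideal is a basic problem in
Coding Theory and Computer Algebra; see Sakata (1990) and Fitzpatrick \& Norton
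(1990), and for more recent algorithms Hyun {\em et al.} (2021) and Berthomieu
\& Faug\`ere (2022).

A sequence $s$ over a commutative ring $R$ is {\em eventually rectilinear}
(EVR) if $\Ann(s)$ contains a non--constant $f_i\in R[X_i]$ for each $i$.
Put $f=f_1\cdots f_n$. Extending a result of Fitzpatrick \& Norton (1990) over
a field, Norton (1995), Theorem 4.19 states that
\begin{equation}\label{formula}
\Ann(s)=\left(\sum_{i=1}^n(f_i)\ :\ \beta_0(f,s)/(X_1\cdots X_n)\right).
\end{equation}
Our aim is a simple proof of this theorem.

One qualification is unavoidable. The theorem is stated for arbitrary $R$ and
$f_i$, and in that generality it is false (Example~\ref{counter}). Its proof
divides Laurent series by $f$, and so tacitly assumes that $f$ is not a zero
divisor among them. We prove (\ref{formula}) under this assumption
(Corollary~\ref{regular}). In fact the same argument shows that $\subseteq$
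always holds and determines precisely when $\supseteq$ does
(Theorem~\ref{main}), so no true case of the original statement is left out.

Section 2 contains the definitions. Writing
$b(s)=\beta_0(f,s)/(X_1\cdots X_n)$, we show in Section 3 that
$$g\,b(s)\equiv b(g\circ s)\pmod{f_1,\ldots,f_n}$$
for every polynomial $g$, and we examine when such a residue can vanish.
Formula (\ref{formula}) then just says that an injective module map preserves
annihilators. This deduction and some examples make up Section 4.

The proof in Norton (1995) goes as follows. It first characterizes the
generating functions of EVR sequences ({\em loc.\ cit.}, Theorem 4.9), by way
of associated sequences over power series rings and a $2^n$--fold
decomposition. The case $n=1$ is treated separately. For $n\geq2$, one
inclusion comes from expanding certain fractions. For the other, a Laurent
series is cut into $n$ pieces, and a study of possible cancellations shows
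that suitable multiples of the pieces are polynomials. We need none of this,
mainly because the congruence only has to be checked for $g=X_i$, where the
difference of the two sides can be written down.

For {\em monic} $f_i$ there are two other routes to (\ref{formula}). The
sequences annihilated by the $f_i$ then form a cyclic module, generated by the
``impulse sequence''; see Nechaev (1992) and Kurakin {\em et al.} (1995).
Alternatively one can use the self--duality of a finite complete intersection,
due to Scheja \& Storch (1975); see also Kuhn {\em et al.} (2022). Both routes
rely on $R[X_1,\ldots,X_n]/(f_1,\ldots,f_n)$ being a finite free $R$--module,
which already fails for $R=\Z$ and $f_i=2X_i$. Our argument uses no basis, no
duality and no inverse of $f$, and it treats monic and non--monic $f_i$ alike.

Both of our steps adapt classical ideas. The congruence is the
generating--function form of the Bezoutian identity that underlies the duality
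just mentioned (Remark~\ref{bezout}). The degree argument is modelled on the
proof by Scott (1954) of the theorem of McCoy (1942) on zero divisors in
polynomial rings. We know of no earlier statement of the criterion in
Theorem~\ref{main}. No result from the works cited is used in our proofs.

\subsection{Notation}

We follow Norton (1995) where possible. Throughout, $R$ is a commutative ring
with $1$, $n\geq1$, and $\Z^n$ is ordered componentwise.

\begin{tabbing}
{\bf Notation} \hspace{1cm} \= {\bf Meaning}\\[2mm]
$\BFZ,\ \BFone$ \> The points $(0,\ldots,0)$ and $(1,\ldots,1)$ of $\Z^n$.\\
$\BFX^a,\ \BFX$ \> $X_1^{a_1}\cdots X_n^{a_n}$ and $X_1\cdots X_n$.\\
$P_n$ \> $R[X_1,\ldots,X_n]$.\\
$L_n$ \> Ring of series $\sum_{a\leq d}H_a\BFX^a$, with $H_a\in R$ and
$d\in\Z^n$ arbitrary.\\
$\delta_iH$ \> Largest exponent of $X_i$ in $H\in L_n$; \ $\delta_i0=-\infty$.\\
$(I:h)$ \> $\{g\in P_n: gh\in I\}$, for an ideal $I$ of $P_n$ and $h\in P_n$.
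\end{tabbing}

Empty sums are $0$ and empty products are $1$.

\section{Preliminaries}

\subsection{Sequences}

An $n$--D {\em sequence} is a function $t:-\N^n\rightarrow R$, $a\mapsto t_a$.
Sequences form a $P_n$--module under the action
$(\BFX^d\circ t)_a=t_{a-d}$, extended $R$--linearly, and
$\Ann(t)=\{g\in P_n:g\circ t=0\}$.

For the rest of the paper we fix $f_i\in R[X_i]$ for $1\leq i\leq n$ and put
$$f=\prod_{i=1}^nf_i,\qquad F=\sum_{i=1}^n(f_i)\subseteq P_n,\qquad
V=\{t: f_i\circ t=0\mbox{ for all }i\}.$$
Since $P_n$ is commutative, $V$ is a $P_n$--module.

\subsection{Generating functions}

\begin{definition}
The {\em generating function} of $t$ is
$\Gamma(t)=\sum_{a\leq\BFZ}t_a\BFX^a\in L_n$. The {\em border polynomial}
$\beta_0(f,t)$ is the sum of those terms of $f\Gamma(t)$ in which all $n$
exponents are positive. We also put
$$G(t)=\Gamma(t)/\BFX,\qquad b(t)=f\,G(t).$$
\end{definition}

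The maps $G$ and $b$ are $R$--linear, and all exponents in $G(t)$ are negative.
For $g\in R[X_i]$,
\begin{equation}\label{shift}
G(g\circ t)\mbox{ is the part of }g\,G(t)
\mbox{ in which $X_i$ has negative exponent.}
\end{equation}
Indeed, if $g=\BFX^d$ is a power of $X_i$, then both are
$\sum_{a\leq\BFZ}t_{a-d}\BFX^{a-\BFone}$, and both are $R$--linear in $g$.

\section{Two properties of the border polynomial}

\subsection{A congruence}

\begin{lemma}\label{congruence}
Let $t\in V$. Then $b(t)$ is the polynomial $\beta_0(f,t)/\BFX$, and
$$g\,b(t)\equiv b(g\circ t)\pmod F\qquad\mbox{for all }g\in P_n.$$
\end{lemma}

\begin{proof}
By (\ref{shift}), no negative power of $X_j$ occurs in $f_jG(t)$, nor therefore
in any polynomial multiple of it. Hence $b(t)=fG(t)$ has no negative exponents,
which is the first assertion. For the same reason, the coefficient $v$ of
$X_i^{-1}$ in $(\prod_{j\neq i}f_j)\,G(t)$ is a polynomial in the remaining
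variables.

By (\ref{shift}) again, $X_iG(t)-G(X_i\circ t)$ is the coefficient of
$X_i^{-1}$ in $G(t)$. Multiplying by $f$ gives
$$X_i\,b(t)-b(X_i\circ t)=f_iv\in F.$$
Thus the $R$--linear map $V\rightarrow P_n/F$ induced by $b$ commutes with
every $X_i$, and so it is $P_n$--linear.
\end{proof}

\subsection{A degree argument}

\begin{lemma}\label{descent}
Let $t\in V$ be non--zero with $b(t)\in F$. Then $b(t')=0$ for some non--zero
$t'\in Rt$.
\end{lemma}

\begin{proof}
Among all equations
$$b(t')=f_1u_1+\cdots+f_iu_i\qquad
(0\neq t'\in Rt,\ \ 0\leq i\leq n,\ \ u_j\in P_n)$$
choose one with $i$ least. We must show that $i=0$. If not, then $b(t')\neq0$
and $u_i\neq0$, and we may also take $m=\delta_iu_i\geq0$ least.

As $fG(t')\neq0$, there is a highest term $cX_i^k$ of $f_i$ with $ct'\neq0$.
Write $f_i=X_i^kp+q$, where $p,q\in R[X_i]$ and $\delta_iq<k$. The
coefficients of $f_i$ above degree $k$ annihilate $t'$, so $pG(t')=cG(t')$ and
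$f_iG(t')=(cX_i^k+q)G(t')$. Since $\delta_iG(t')<0$, it follows that
$$b(ct')=p\,b(t')\qquad\mbox{and}\qquad\delta_ib(t')<k.$$

Now work in $P_n/(f_1,\ldots,f_{i-1})$. This is still a polynomial ring in
$X_i$, because $f_1,\ldots,f_{i-1}$ do not involve $X_i$. There
$b(t')=f_iu_i$, whence
$$b(ct')=f_i\cdot pu_i\qquad\mbox{and}\qquad X_i^k\cdot pu_i=b(t')-qu_i.$$
The last expression has degree less than $k+m$ in $X_i$, so the class of
$pu_i$ has a representative $u\in P_n$ with $\delta_iu<m$. Then
$b(ct')\in(f_1,\ldots,f_{i-1})+f_iu$, contrary to our minimal choice.
\end{proof}

\section{EVR sequences}

\subsection{The ideal quotient}

\begin{theorem}\label{main}
Let $s$ be an $n$--D sequence over any commutative ring $R$, let
$f_i\in\Ann(s)\cap R[X_i]$ for $1\leq i\leq n$, and let $f=\prod_{i=1}^nf_i$.
Then
$$\Ann(s)\subseteq\left(\sum_{i=1}^n(f_i):\beta_0(f,s)/\BFX\right),$$
with equality if, and only if, $f\Gamma(t)\neq0$ for every non--zero
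$t\in P_n\circ s$.
\end{theorem}

\begin{proof}
By Lemma~\ref{congruence}, the ideal quotient is
$\{g\in P_n:b(g\circ s)\in F\}$. This contains $\Ann(s)$, and equals it if, and
only if, no non--zero $t\in P_n\circ s$ has $b(t)\in F$. By
Lemma~\ref{descent}, it is equivalent that no non--zero $t\in P_n\circ s$ has
$b(t)=0$, that is, $f\Gamma(t)=0$.
\end{proof}

\begin{corollary}\label{regular}
Let $s\in V$. Formula (\ref{formula}) holds whenever $f$ is not a zero divisor
in $L_n$. This is so if each $f_i$ has a leading coefficient which is not a
zero divisor in $R$; in particular, if the $f_i$ are monic, or if $R$ is a
domain and the $f_i$ are non--zero.
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{main}. For the second, let
$0\neq H\in L_n$. The coefficient of $X_i^{\delta_if_i+\delta_iH}$ in $f_iH$ is
the leading coefficient of $f_i$ times a non--zero series, so $f_iH\neq0$.
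Thus no $f_i$ is a zero divisor in $L_n$, and neither is $f$.
\end{proof}

\subsection{Examples}

The first example shows that (\ref{formula}) needs some hypothesis, for every
$n$. The second shows that Theorem~\ref{main} also covers cases in which one
cannot divide by $f$. In both, $f_1=2X_1$ and $f_i=X_i$ for $i\geq2$, so that
$f=2\BFX$.

\begin{example}\label{counter}
Let $R=\Z/4\Z$ and $\Gamma(s)=1$. Each $f_i$ has degree $1$ and annihilates
$s$, so the hypotheses of Norton (1995), Theorem 4.19 are met. Here
$\beta_0(f,s)/\BFX=2$. As $2\cdot2=0$, the ideal quotient contains $2$. But
$2s\neq0$, so (\ref{formula}) fails.
\end{example}

\begin{example}
Let $R=\Z/6\Z$ and $\Gamma(s)=2$. Then $3f=0$. However, the non--zero elements
of $P_n\circ s$ are $\pm s$, and $f\Gamma(\pm s)=\pm4\BFX\neq0$. So
(\ref{formula}) holds; both sides are $(3,X_1,\ldots,X_n)$.
\end{example}

\begin{remark}\label{bezout}
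The Bezoutian of $f_1,\ldots,f_n$ is
$$\Delta=\prod_{i=1}^n\frac{f_i(X_i)-f_i(Y_i)}{X_i-Y_i}.$$
Replacing each monomial $\mathbf{Y}^a$ in $\Delta$ by $t_{-a}$ gives
$\beta_0(f,t)/\BFX$; compare the divided differences of Norton (1995),
Lemma 3.4. In these terms, Lemma~\ref{congruence} expresses the familiar fact
that $(X_i-Y_i)\Delta$ is a multiple of $f_i(X_i)-f_i(Y_i)$. For monic $f_i$,
the map $V\rightarrow P_n/F$ is the isomorphism of Scheja \& Storch (1975).
Only its injectivity on $P_n\circ s$ matters for (\ref{formula}).
\end{remark}

\begin{center}{\bf References}\end{center}

Berthomieu, J., Faug\`ere, J.--C. (2022). Polynomial--division--based
algorithms for computing linear recurrence relations.
{\em J. Symbolic Computation\/} {\bf 109}, 1--30. arXiv:2107.02582.

Fitzpatrick, P., Norton, G.H. (1990). Finding a basis for the characteristic
ideal of an $n$--dimensional linear recurring sequence.
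{\em IEEE Trans. Information Theory\/} {\bf 36}, 1480--1487.

Hyun, S.G., Neiger, V., Schost, \'E. (2021). Algorithms for linearly recurrent
sequences of truncated polynomials. {\em Proc. ISSAC '21\/}. ACM.
arXiv:2102.03583.

Kuhn, N., Mallory, D., Thatte, V., Wickelgren, K. (2022). An explicit
self--duality. In {\em Stacks Project Expository Collection\/}. Cambridge
University Press.

Kurakin, V.L., Kuzmin, A.S., Mikhalev, A.V., Nechaev, A.A. (1995). Linear
recurring sequences over rings and modules. {\em J. Math. Sciences\/}
{\bf 76}, 2793--2915.

McCoy, N.H. (1942). Remarks on divisors of zero.
{\em Amer. Math. Monthly\/} {\bf 49}, 286--295.

Nechaev, A.A. (1992). Linear recurrent sequences over commutative rings.
{\em Discrete Math. Appl.\/} {\bf 2}, 659--683.

Norton, G.H. (1995). On $n$--dimensional sequences. I.
{\em J. Symbolic Computation\/} {\bf 20}, 71--92. Statement numbers refer to
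arXiv:2405.04022.

Sakata, S. (1990). Extension of the Berlekamp--Massey algorithm to $n$
dimensions. {\em Information and Computation\/} {\bf 84}, 207--239.

Scheja, G., Storch, U. (1975). \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten. {\em J. Reine Angew. Math.\/} {\bf 278/279}, 174--190.

Scott, W.R. (1954). Divisors of zero in polynomial rings.
{\em Amer. Math. Monthly\/} {\bf 61}, 336.

\end{document}
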